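\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Implementation of Time-Delay Interferometry for a Moving LISA
Array with First-Generation Time Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider Time-Delay Interferometry (TDI) for the Laser
Interferometer Space Antenna (LISA) when the array rotates and its
armlengths change. For a stationary array the four combinations
$(\alpha,\beta,\gamma,\zeta)$ generate all laser-noise-free
observables, and they can be formed from the four measurements of a
master-slave locking configuration. Motion spoils their cancellation,
and they are at present replaced by longer combinations of second or
higher generation. We show that they can be retained. Subtracting $2m$
samples of the difference of two round-trip measurements, with explicit
time-dependent weights, multiplies the bound on their residual laser
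noise by less than $(\pi f\Delta)^{2m}$, where $\Delta$ is the
difference of the round-trip times. This result involves no expansion
in the velocities and holds for every locking scheme. For
$\Delta=0.1$~s and $m=8$ the equivalent path mismatch is about
$4\times10^{-14}$~s at $1$~Hz, against picoseconds for the
second-generation Michelson combination. The data used span $3.2$
armlengths rather than $8$, and the added weights sum to less than
$10^{-3}$.

We then determine what constant weights can achieve. For every $n$ we
find all the stationary limits of combinations that cancel the laser
noise to order $n$ in the motion. They form a module with
$n(n+2)(n+3)/2$ generators, twenty for the second generation. We also
show that such a combination spans at least $n+2$ armlengths unless it
reduces to a multiple of $\zeta$ for equal arms. Time-dependent weights
avoid this limit, and to leading order they leave the armlength
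accuracy requirement of the stationary array unchanged.
\end{abstract}

\maketitle

\section{Introduction}

LISA will observe millihertz gravitational waves by monitoring the
phases of laser beams exchanged among three spacecraft, about $L=8.3$
light seconds apart \cite{LISA}. The laser phase noise exceeds the
signals by many orders of magnitude. It is removed by Time-Delay
Interferometry (TDI), in which the measurements are time-shifted and
linearly combined \cite{AET,LRR}.

The implementation of TDI was analyzed by Tinto, Shaddock, Sylvestre
and Armstrong \cite{TSSA}. They showed that the generators
$(\alpha,\beta,\gamma,\zeta)$ of the space of interferometric
combinations \cite{AET,DNV} can be built from four measurements when
five lasers are locked to a master. They also derived an armlength
accuracy requirement of about $16$~m. Their derivation took the light
times to be (i) constant and (ii) equal in the two directions along
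each arm. Both assumptions fail for LISA, and the generators then
retain too much laser noise \cite{CH,STEA}.

The established remedy is to lengthen the synthesized light paths.
Second-generation combinations cancel the terms linear in the
velocities \cite{STEA,TEA}, and many have been found by geometric
\cite{Geo,MVV} and algebraic \cite{Qian,TDM} methods. The standard
Michelson combination $X_2$ uses data spanning $8L$ and leaves a path
mismatch of the order of picoseconds \cite{YRH}. The compact
configuration PD4L spans $4L$ \cite{Wang}. Tinto and Dhurandhar
\cite{TD} reach any order in the motion, doubling the span at each
step. Long spans are undesirable because they introduce null
frequencies and widen data gaps. Exact cancellation by a polynomial in
the delays is impossible in general \cite{Rev}. The extent of the
second-generation space has also remained unclear, since the
non-commutative Gr\"obner basis calculations do not terminate
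\cite{TDM}. A different line of work replaces explicit combinations by
numerical linear algebra. This includes TDI-$\infty$ \cite{Inf,BWB},
which computes the null space of a design matrix, and principal
component methods, whose fitted coefficients may vary in time
\cite{Baghi}.

Here we extend the result of \cite{TSSA} to a moving array without
lengthening the paths. The two beams of a first-generation combination
leave the laser a few microseconds apart. The change of the laser phase
over this interval can be interpolated from a quantity LISA already
measures, the difference of two round trips, and then subtracted. This
gives closed-form combinations with a rigorous error bound that falls
geometrically with the number of samples. Estimating laser noise from
one observable in order to subtract it from another is an old idea
\cite{GHTF}, and Lagrange interpolation is the standard tool for
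time-shifting LISA data \cite{SWSV}. The new step is to interpolate the
unobserved laser phase itself, on nodes generated by a closed light
path.

In Section II we summarize TDI for a moving array and the locking
conditions. In Section III and Appendix A we construct the corrected
combinations and bound their errors. Section IV, with Appendices B and
C, characterizes the combinations with constant weights and shows what
they cannot do. Accuracy requirements are treated in Section V, and
Section VI contains our conclusions.

\section{Time-Delay Interferometry}

We set $c=1$ and denote by $ij$ the link received at spacecraft $i$
from spacecraft $j$. Light received when clock $i$ reads $t$ was
emitted when clock $j$ read
\begin{equation}
h_{ij}(t)=t-L_{ij}(t)\ .
\end{equation}
We assume only that the six maps $h_{ij}$ are smooth, increasing and
invertible, and we write $D_{ij}f(t)=f(h_{ij}(t))$. Where the direction
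is unimportant, $L_k$ is the length of the arm opposite spacecraft $k$.

Let $s_{ij}$ and $\tau_{ij}$ be the inter-spacecraft and inter-bench
phase measurements, labeled as in \cite{TSSA}, with any programmed
frequency offsets removed. The usual reduction to three lasers
\cite{LRR} is
\begin{equation}
z_1=\tfrac12(\tau_{21}-\tau_{31})\ ,\qquad
\eta_{12}=s_{31}+D_{12}z_2\ ,\qquad \eta_{13}=s_{21}-z_1\ ,
\end{equation}
with cyclic permutations. It gives
\begin{equation}
\eta_{ij}=D_{ij}p_j-p_i+N_{ij}\ .
\label{model}
\end{equation}
Here $p_i$ is the phase noise of one laser on spacecraft $i$, including
the motion of its bench, and $N_{ij}$ contains the gravitational wave
signal and all other noises.

Following geometric TDI \cite{Geo}, we chain links into {\it routes}.
The step $ij$ leads from spacecraft $i$ to $j$, backward in time, and
the step $(ij)^{-1}$ leads from $j$ to $i$, forward in time. We
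abbreviate $12\cdot23\cdot31$ by $(1231)$, and so on. Routes are
composed and reversed according to
\begin{equation}
h_{uv}=h_v\circ h_u\ ,\quad D_{uv}=D_uD_v\ ,\quad
\eta_{uv}=\eta_u+D_u\eta_v\ ,\quad \eta_{u^{-1}}=-D_u^{-1}\eta_u\ .
\label{comp}
\end{equation}
The intermediate laser phases telescope, so that a route $w$ from $i$
to $j$ has $\eta_w=D_wp_j-p_i+N_w$ exactly. By the {\it span} of a
combination we mean the length of the time interval containing the
emission and reception of all the light it uses. We quote spans in
terms of $L$, ignoring the percent-level differences between the arms.

Each generator is a difference $C=\eta_u-\eta_v$ of two routes with the
same endpoints:
\begin{eqnarray}
\alpha:&\quad& u=(1321)\ ,\qquad v=(1231)\ ,\nonumber\\
\zeta:&& u=13\cdot(23)^{-1}\cdot21\ ,\qquad
         v=12\cdot(32)^{-1}\cdot31\ ,\label{routes}\\
X:&& u=(13121)\ ,\qquad v=(12131)\ .\nonumber
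\end{eqnarray}
The combinations $\beta,\gamma$ and $Y,Z$ follow by permutation. For a
stationary array these are the expressions of \cite{TSSA}, apart from
an overall delay $L_1$ in $\zeta$. Their spans are $3L$, $L$ and $4L$
respectively. If the two routes end on spacecraft $j$, at the times
$t_u=h_u(t)$ and $t_v=h_v(t)$, then
\begin{equation}
C(t)=p_j(t_u)-p_j(t_v)+N_u(t)-N_v(t)\ .
\label{C}
\end{equation}
The whole effect of the motion on the laser noise is therefore
contained in the mismatch $\delta=t_u-t_v$.

For $(\alpha,\beta,\gamma,\zeta)$ the mismatch is dominated by the
Sagnac term $4\Omega A\simeq1.2\times10^{-5}$~s. Here $A\simeq30$~s$^2$
is the area of the array and $\Omega\simeq10^{-7}$~rad/s its rotation
rate about its normal. For $X$ one has
$|\delta|\simeq4|L_2\dot L_3-L_3\dot L_2|$, at most
$2.2\times10^{-6}$~s for relative speeds up to $10$~m/s. We will use
$|\delta|=1.5\times10^{-5}$~s as a reference value.

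\subsection{Locking Conditions}

Phase locking determines which functions $p_i$ occur, but it does not
alter equation (\ref{model}). An identity that holds for arbitrary
$p_i$ is thus valid both for independent lasers and for every locking
scheme. If the error signals of the locks are recorded, no assumption
on the loop gains is needed. If they are replaced by zero, their
neglected values become part of $N_{ij}$.

In the master-slave configuration of \cite{TSSA} one has $z_i=0$ and
$s_{23}=s_{32}=0$, or
\begin{equation}
\eta_{21}=\eta_{31}=0\ ,\quad \eta_{12}=s_{31}\ ,\quad
\eta_{13}=s_{21}\ ,\quad \eta_{23}=s_{12}\ ,\quad \eta_{32}=s_{13}\ .
\label{lock}
\end{equation}
Everything constructed below can then be computed from these four
measurements.

\section{Laser Noise Cancellation for a Moving Array}

\subsection{Corrected combinations}

Let $r$ be a closed route on spacecraft $j$ that returns slightly
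before or after it starts. We call it a {\it ruler}. Repeating it
forward and backward from $t_v$ produces the nodes
\begin{equation}
x_0=t_v\ ,\qquad x_{k+1}=h_r(x_k)\ ,\qquad -m\le k<m\ ,
\end{equation}
where $m\ge1$. The nodes are monotonic in $k$ because $h_r$ is
increasing. Let $\Delta_-$ and $\Delta_+$ be the smallest and largest
of their $2m$ spacings. Our only hypothesis is
\begin{equation}
\kappa\equiv|\delta|/\Delta_-<1\ .
\label{hyp}
\end{equation}

The measurement $\eta_r(x_k)$ contains $p_j(x_{k+1})-p_j(x_k)$. The
data therefore give the laser phase at all the nodes, up to a common
constant, and we can interpolate it to $t_u$. With the Lagrange
coefficients
\begin{equation}
\ell_k=\prod_{l\ne k}\frac{t_u-x_l}{x_k-x_l}\ ,\qquad -m\le k,l\le m\ ,
\end{equation}
we define the corrected combination
\begin{equation}
\hat C(t)=C(t)-\sum_{l=-m}^{m-1}\lambda_l\,\eta_r(x_l)\ ,\qquad
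\lambda_l=
\begin{cases}
\ \ \sum_{k>l}\ell_k\ , & l\ge0\ ,\\
-\sum_{k\le l}\ell_k\ , & l<0\ .
\end{cases}
\label{Chat}
\end{equation}
The weights $\lambda_l$ depend on $t$ only through the light times.

The laser noise in the sum telescopes to
$\sum_k\ell_k[p_j(x_k)-p_j(t_v)]$. Since $\sum_k\ell_k=1$, equation
(\ref{C}) shows that the laser noise left in $\hat C$ is exactly
\begin{equation}
\hat C^{\rm laser}=p_j(t_u)-\sum_k\ell_k\,p_j(x_k)
=p_j[t_u,x_{-m},\dots,x_m]\prod_{k=-m}^{m}(t_u-x_k)\ ,
\label{rem}
\end{equation}
where the square bracket is a divided difference. By the
Hermite-Genocchi formula \cite{deBoor}, this is the integral of
$p_j^{(2m+1)}$ over a simplex of volume $1/(2m+1)!$, for real or
complex $p_j$.

The factor with $k=0$ in the product is $\delta$. By (\ref{hyp}) the
time $t_u$ lies between $x_{-1}$ and $x_1$. Of its distances from
$x_k$ and $x_{-k}$, with $k\ge1$, one is thus at most
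$k\Delta_+-|\delta|$ and the other at most $k\Delta_++|\delta|$. Hence
\begin{equation}
\prod_{k\ne0}|t_u-x_k|\le(m!)^2\,\Delta_+^{2m}\ ,
\label{prod}
\end{equation}
and we obtain
\begin{equation}
|\hat C^{\rm laser}|\le|\delta|\,B_m\,\Delta_+^{2m}\,
\sup|p_j^{(2m+1)}|\ ,\qquad
B_m=\frac{(m!)^2}{(2m+1)!}=\int_0^1[x(1-x)]^m dx<4^{-m}\ .
\label{det}
\end{equation}
The supremum is taken over the interval covered by the nodes. In
particular, a constant laser frequency offset and a linear frequency
drift cancel exactly for every $m$.

For a Fourier component $p_j=e^{2\pi ift}$, equation (\ref{det}) gives
$|\hat C^{\rm laser}|\le2\pi f\,\delta_{\rm eff}$, with
\begin{equation}
\delta_{\rm eff}(f)=|\delta|\,B_m\,(2\pi f\Delta_+)^{2m}
\le|\delta|\,(\pi f\Delta_+)^{2m}\ .
\label{main}
\end{equation}
The corresponding bound for $C$ is $2\pi f|\delta|$, so that
$\delta_{\rm eff}$ plays the role of the path mismatch. At any given
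time, a stationary laser noise of spectral density $S_p$ contributes
from any band a variance of at most
$\int(2\pi f\delta_{\rm eff})^2S_p\,df$.

The correction also carries the signal and secondary noises of the
ruler. In Appendix A we prove that its total weight satisfies
\begin{equation}
\sum_l|\lambda_l|\le W\equiv\frac{\kappa}{1-\kappa}\,(2\sqrt m-1)
\left(\frac{\Delta_+}{\Delta_-}\right)^{2m}\ .
\label{W}
\end{equation}
The last factor is within $1\%$ of unity for LISA when $m\le100$.

Equations (\ref{main}) and (\ref{W}) are our main result. {\it For
arbitrary motion satisfying (\ref{hyp}), and for any locking scheme,
the laser noise at frequencies $f<1/(\pi\Delta_+)$ falls geometrically
with $m$, while the added weight is of order $\kappa\sqrt m$.} At
higher frequencies equations (\ref{Chat}) and (\ref{W}) still bound the
residual by $2\pi f(|\delta|+W\Delta_+)$, which is about $2\sqrt m$
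times the uncorrected bound.

\subsection{Choice of the ruler}

The natural ruler on spacecraft 1 is $r=(131)^{-1}(121)$. Its spacing
is the difference of two round-trip times, $\Delta\simeq2|L_2-L_3|$.
By (\ref{comp}) its measurement is the plain Michelson difference
\begin{equation}
\eta_r(x_l)=M(y_l)\ ,\qquad M=\eta_{121}-\eta_{131}\ ,\qquad
y_l=h_{131}^{-1}(x_l)\ .
\end{equation}
In the master-slave configuration $M=s_{31}-s_{21}$. For $m=1$, as an
example, the corrected Sagnac combination is
\begin{equation}
\hat\alpha_{lo.}=s_{21}-s_{31}+D_{13}s_{13}-D_{12}s_{12}
-\ell_1M(y_0)+\ell_{-1}M(y_{-1})\ .
\end{equation}
The first four terms are the stationary expression of \cite{TSSA}.

The other two pairs of arms can be used as well. If $r_2$ is the
Michelson ruler on spacecraft 2, then $(21)^{-1}\cdot r_2\cdot21$ is a
ruler on spacecraft 1, and similarly for spacecraft 3. Each of these
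rulers has at most six steps. Each starts within $m\Delta_+$ of $t_v$,
the earliest time in $C$, and runs forward by at most $3L$. It follows
that
\begin{equation}
{\rm span}(\hat\alpha,\hat\beta,\hat\gamma,\hat\zeta)\le3L+2m\Delta_+\ .
\label{span}
\end{equation}
A time-dependent convex combination of versions of $\hat C$ obeys the
worst of their bounds, so one can pass smoothly from one pair of arms
to another during the mission. With our reference mismatch,
$\kappa\simeq2.3\ {\rm km}/|L_2-L_3|$, and geometric convergence up to
$1$~Hz requires $|L_2-L_3|<4.7\times10^4$~km.

Any element of the stationary space has the form
$P_1\alpha+P_2\beta+P_3\gamma+P_4\zeta$, with $P_i$ polynomials in the
delays \cite{DNV}. Its counterpart for the moving array is
$P_1\hat\alpha+P_2\hat\beta+P_3\hat\gamma+P_4\hat\zeta$. The bounds
(\ref{det}) and (\ref{W}) apply to it after multiplication by the sum
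of the moduli of the coefficients of the $P_i$. In this sense the
entire space of \cite{TSSA} carries over.

The correction changes the six link transfer functions of a generator
by at most $6W$ in total. The singular values of the $4\times6$ matrix
of transfer functions therefore move by at most $12W$. Three
independent channels are kept wherever the third singular value exceeds
this number.

Should all three arms become nearly equal, the Michelson rulers fail.
The rotation then provides another ruler, $r=v^{-1}u$ with the routes
of $\zeta$, whose spacing is the Sagnac mismatch. It cannot usefully
correct $(\alpha,\beta,\gamma,\zeta)$, for which $\kappa\simeq1$. It
does correct $(X,Y,Z)$, for which $\kappa\lesssim0.2$. Already for
$m=1$, equation (\ref{main}) gives
$\delta_{\rm eff}\lesssim3\times10^{-15}$~s up to $1$~Hz, with a span
of $4L$. The price is an admixture of $\zeta$ with a weight of order
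$\kappa$.

\subsection{Performance}

Table I evaluates our bounds for a pair of arms differing by
$15\,000$~km. With $m=4$ the mismatch is below $1$~ns throughout the
LISA band, well under the $53$~ns that correspond to $16$~m. With $m=8$
it is below the picosecond mismatch of $X_2$ \cite{YRH} at all
frequencies up to $1$~Hz. The span is then $26.5$~s, compared with
$33$~s for PD4L and $66$~s for $X_2$. Unlike the higher generations,
the correction does not multiply the response by a further factor that
vanishes at zero frequency.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ & $\delta_{\rm eff}(0.1\ {\rm Hz})$ [s] &
$\delta_{\rm eff}(1\ {\rm Hz})$ [s] & $W$ & Span [s]\\
\hline\hline
uncorrected & $1.5\times10^{-5}$ & $1.5\times10^{-5}$ & $0$ & $24.9$\\
\hline
1 & $9.9\times10^{-9}$ & $9.9\times10^{-7}$ & $1.5\times10^{-4}$ & $25.1$\\
\hline
2 & $7.8\times10^{-12}$ & $7.8\times10^{-8}$ & $2.7\times10^{-4}$ & $25.3$\\
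\hline
4 & $5.8\times10^{-18}$ & $5.8\times10^{-10}$ & $4.5\times10^{-4}$ & $25.7$\\
\hline
8 & $4.0\times10^{-30}$ & $4.0\times10^{-14}$ & $7.0\times10^{-4}$ & $26.5$\\
\hline
\end{tabular}
\caption{The bounds (\ref{main}), (\ref{W}) and (\ref{span}) for
$|\delta|=1.5\times10^{-5}$~s, $\Delta_\pm\simeq0.1$~s and $L=8.3$~s.
Ranging and sampling errors are not included (see Section V).}
\end{table}

\section{Combinations with Constant Weights}

We now ask how much can be done in the conventional framework. A
combination with constant weights is $C=\sum q_{ij}\eta_{ij}$, where
each $q_{ij}$ is a finite real linear combination of words in the six
delays and their inverses. The words need not be routes.

To count orders we put $L_{ij}(t)=\Lambda_{ij}(\epsilon t)$. We say
that $C$ has {\it order $n$} if its laser noise is $O(\epsilon^n)$,
locally uniformly in $t$, for all smooth $p_i$ and all smooth
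$\Lambda_{ij}$ with bounded derivatives. Order one means cancellation
for six unequal constant delays \cite{NV}. Order two and above are the
second and higher generations of \cite{TDM,TD}. The {\it stationary
limit} $\bar q_{ij}$ is obtained by letting the six delays commute. It
fixes, to leading order, the response to gravitational waves and
secondary noises.

\subsection{The space of order $n$}

Consider the four closed routes
\begin{equation}
g_1=(121)\ ,\quad g_2=(131)\ ,\quad g_3=(21)^{-1}\cdot23\cdot31\ ,\quad
g_4=(31)^{-1}\cdot32\cdot21\ .
\end{equation}
Under the locking conditions (\ref{lock}) their measurements are
$s_{31}$, $s_{21}$, $D_{21}^{-1}s_{12}$ and $D_{31}^{-1}s_{13}$.
Together with the links $21$ and $31$ they freely generate all words.
By (\ref{comp}) every combination can thus be written as
\begin{equation}
C=\sum_{a=1}^4Q_a\,\eta_{g_a}+Q_5\,\eta_{21}+Q_6\,\eta_{31}\ .
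\label{Q}
\end{equation}
In the ring of Laurent polynomials in six commuting delays, let
$\xi_a=D_{g_a}-1$, and let $I$ be the ideal generated by
$\xi_1,\dots,\xi_4$.

In Appendix B we prove that {\it $(\bar Q_1,\dots,\bar Q_6)$ is the
stationary limit of a combination of order $n\ge1$ if and only if}
\begin{equation}
\bar Q_5=\bar Q_6=0\ ,\qquad \sum_{a=1}^4\bar Q_a\,\xi_a=0\ ,\qquad
\bar Q_1,\dots,\bar Q_4\in I^n\ .
\label{class}
\end{equation}
{\it These limits form the module generated by}
\begin{equation}
\xi_{c_1}\cdots\xi_{c_{n-1}}\,(\xi_a\,\eta_{g_b}-\xi_b\,\eta_{g_a})\ ,
\label{gens}
\end{equation}
{\it and its minimal number of generators is $n(n+2)(n+3)/2$.}

For $n=1$ this gives six generators, as found in \cite{NV}. The second
and third generations need $20$ and $45$. That commutators of routes
raise the order is known \cite{Qian,TDM,TD}. What (\ref{class}) adds is
that they yield every possible response. The non-commutative module
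itself is larger, but the rest of it has zero stationary limit.

Each $\xi_a$ vanishes at zero frequency. The link transfer functions of
a combination of order $n$ are therefore $O(f^n)$. Since only zero
belongs to every $I^n$, no combination with constant weights and a
non-zero stationary limit cancels the laser noise to all orders. This
complements the result of \cite{Rev}, which did not include time
advances.

\subsection{Minimum span}

When all the delays are set equal to a single $D$, the coefficients
become Laurent polynomials $q_{ij}(D)$. In this limit $\zeta$ is
proportional to
$\zeta_0=\eta_{13}+\eta_{21}+\eta_{32}-\eta_{12}-\eta_{23}-\eta_{31}$,
which is a poor detector of gravitational waves at low frequencies.

In Appendix C we prove that {\it a combination of order $n\ge1$ whose
equal-arm limit is not a multiple of $\zeta_0$ has}
\begin{equation}
{\rm span}\ge(n+2)L\ .
\label{low}
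\end{equation}
The proof uses only arrays with $L_{ij}=L_{ji}$ whose three arms grow
at a common rate. It therefore covers also the weaker definitions of
the second generation that assume reciprocal links. In particular, the
span $4L$ of PD4L \cite{Wang} cannot be improved in this class.
Combinations whose equal-arm limit is zero are not covered by
(\ref{low}), but their response vanishes with the arm differences.

The combinations of Section III escape (\ref{low}) because their
weights follow the motion. Their accuracy is controlled by $m$ rather
than by a power of $\epsilon$. Each step in $m$ adds at most
$2\Delta_+$ to the span, whereas each step in $n$ raises the minimum
span by $L$.

\section{Accuracy and precision requirements}

\subsection{Armlength accuracy}

In practice the shifts and weights are computed from smooth, increasing
estimates $\tilde h_{ij}$ of the true maps, with
$|\tilde h_{ij}-h_{ij}|\le\delta L$. Since the weights are ratios of
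small time differences, one might expect a more stringent ranging
requirement. This is not so. Equation (\ref{model}) can be rewritten
exactly as
\begin{equation}
\eta_{ij}=p_j\circ\tilde h_{ij}-p_i+(N_{ij}+e_{ij})\ ,\qquad
e_{ij}=p_j\circ h_{ij}-p_j\circ\tilde h_{ij}\ .
\label{err}
\end{equation}
With six independent lasers, the phase of the emitting laser replaces
$p_j$ in $e_{ij}$. The results of Section III now apply without change
to the maps $\tilde h_{ij}$, provided that these satisfy (\ref{hyp}).
Ranging errors enter only through the additional link noises $e_{ij}$.

For a Fourier component of unit amplitude,
$|e_{ij}|\le2\pi f\,\delta L$. The ranging residual in $\hat C$ is thus
the signed sum of the $e_{ij}$ along $u$ and $v$, plus a term no larger
than $6W\cdot2\pi f\,\delta L$. For $\zeta$, to first order in
$\delta L$, the signed sum is the expression from which the $16$~m
requirement was derived in \cite{TSSA}. With the noise spectra assumed
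there, that requirement holds for the moving array up to corrections of
order $W$. It is not relaxed: ranging errors of a few nanoseconds will
exceed the smaller entries of Table I, as they exceed the mismatch of
$X_2$.

\subsection{Clock synchronization accuracy}

The maps $h_{ij}$ relate readings of the onboard clocks, and no common
time scale was used above. If they are measured directly, as
pseudo-ranges, clock offsets are already contained in them. The $50$~ns
synchronization requirement of \cite{TSSA} is then absorbed in the
accuracy $\delta L$. This was shown for conventional TDI by Hartwig
{\it et al.} \cite{Hartwig}, and it applies equally to $\hat C$.

\subsection{Sampling and filtering}

The times $x_l$ will not coincide with the sampling times. The
measurements can be evaluated there with fractional-delay filters
\cite{SWSV}, which removed the need for the sampling scheme of
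\cite{TSSA}. If each interpolated link measurement is in error by at
most $E$, the correction adds an error of at most $6WE$. Anti-aliasing
filters do not commute with variable delays \cite{BLPH}, and the
resulting terms are link noises of the same kind as $e_{ij}$. So is any
clock noise not absorbed in the maps $h_{ij}$. Our correction does not
remove these effects. It adds to each at most $6W$ times its largest
single-link amplitude.

\section{Summary and Conclusions}

We have shown that the space of interferometric combinations of a
stationary LISA, and its construction from the four master-slave
measurements, carry over to a rotating and flexing array. It is enough
to subtract from each generator a few samples of a Michelson
difference, with weights fixed by the measured light times. The
residual laser noise obeys the non-perturbative bound (\ref{main}), the
span stays close to $3L$, and the ranging requirement is essentially
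unchanged. The method needs a pair of arms whose difference is large
compared with a few kilometers and small compared with $1/(2\pi f)$.
When all three arms are nearly equal, the Sagnac ruler corrects
$(X,Y,Z)$ instead.

We have also determined, at every order, all the responses that
constant weights can produce, together with a lower bound on their
span. For the parameters of Table I the corrected generators are
shorter than any second-generation combination to which this bound
applies.

Our results are analytic, and the numbers quoted are evaluations of the
bounds for representative parameters. The schedule of rulers for a
specific orbit, and the performance within a complete instrument model,
remain to be studied.

\appendix

\section{Bound on the weights}

From (\ref{Chat}), the coefficient $\ell_k$ occurs in $|k|$ of the
weights, so that $\sum_l|\lambda_l|\le\sum_{k\ne0}|k|\,|\ell_k|$. For
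$k\ne0$ we have
\begin{equation}
|t_u-x_k|\ge|k|\Delta_--|\delta|\ge(1-\kappa)|k|\Delta_-\ ,\qquad
\prod_{l\ne k}|x_k-x_l|\ge(m+k)!\,(m-k)!\,\Delta_-^{2m}\ .
\end{equation}
The numerator of $|\ell_k|$ is $|\delta|/|t_u-x_k|$ times the product
in (\ref{prod}). Therefore
\begin{equation}
|k|\,|\ell_k|\le\frac{\kappa}{1-\kappa}
\left(\frac{\Delta_+}{\Delta_-}\right)^{2m}
\binom{2m}{m+k}\Big/\binom{2m}{m}\ .
\end{equation}
The ratios of binomial coefficients, summed over $k\ne0$, give
$4^m/\binom{2m}{m}-1$. The inequality
$\binom{2m}{m}\ge4^m/(2\sqrt m)$ then yields (\ref{W}).

By the mean value theorem, the ratio of two consecutive spacings is a
value of $h_r'$. If $|\ln h_r'|\le V$ between the nodes, then
$(\Delta_+/\Delta_-)^{2m}\le e^{4m^2V}$. For a Michelson ruler and
speeds up to $10$~m/s one has $V\lesssim1.4\times10^{-7}$, and this
factor is below $1.01$ for $m\le100$.

\section{The stationary limits of order $n$}

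\subsection{An identity for linearly varying delays}

The following argument adapts the free differential calculus of Fox
\cite{Fox}. Let the letters $a=1,\dots,K$ act through the maps
\begin{equation}
h_a(t)=\mu_a(t-\sigma_a)\ ,\qquad \mu_a=1-\epsilon V_a\ ,\qquad
\sigma_a=\sigma_a^0+O(\epsilon)\ ,
\end{equation}
with rationally independent $\sigma_a^0$. Let
$F=\sum_{a\in{\cal A}}Q_a(D_a-1)$, where ${\cal A}$ is a subset of the
letters, and suppose that $(Fp)(0)=O(\epsilon^n)$ for every smooth $p$.
We claim that
\begin{equation}
\sum_{a\in{\cal A}}\sigma_a\,
\bar Q_a(\chi_1/\mu_1,\dots,\chi_K/\mu_K)=O(\epsilon^n)
\label{lemma}
\end{equation}
for all non-zero reals $\chi_b$ such that $\chi_a=1$ for
$a\in{\cal A}$.

Let $d(w)$ be the vector of the total exponents of the letters in the
word $w$. In multi-index notation $h_w(t)=\mu^{d(w)}(t-\sigma_w)$,
where $\sigma_w=h_w^{-1}(0)$. Since $h_{wa}=h_a\circ h_w$,
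\begin{equation}
\sigma_{wa}-\sigma_w=\sigma_a\,\mu^{-d(w)}\ .
\label{step}
\end{equation}
Write $F=\sum_wF_wD_w$. At $\epsilon=0$ we have
$h_w(0)=-d(w)\cdot\sigma^0$, and different vectors $d$ give different
points. Choose $p(x)=x$ near the point belonging to one $d$, and $p=0$
near the finitely many others. For small $\epsilon$ this gives
\begin{equation}
(Fp)(0)=-\mu^d\sum_{d(w)=d}F_w\,\sigma_w\ ,
\end{equation}
so that each of these sums is $O(\epsilon^n)$. Multiplying them by
$\chi^d$ and adding, we find
$\sum_wF_w\chi^{d(w)}\sigma_w=O(\epsilon^n)$. By (\ref{step}), a term
$D_w(D_a-1)$ of $F$ contributes $\sigma_a(\chi/\mu)^{d(w)}$ to this
sum, which proves (\ref{lemma}).

\subsection{The conditions are necessary}

Let (\ref{Q}) have order $n$. For constant, rationally independent
delays, distinct monomials are distinct time shifts. The coefficients
of $p_2$, $p_3$ and $p_1$ must then vanish as Laurent polynomials,
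which gives the first two conditions in (\ref{class}).

Next, keep $L_{21}=T_{21}$ and $L_{31}=T_{31}$ constant, and let the
other four links be $L_{ij}=T_{ij}+\epsilon V_{ij}t$. Each $g_a$
contains exactly one of these four, so its slope is
$\mu_a=1-\epsilon V_a$ with arbitrary $V_a$. The six numbers $\sigma^0$
of the letters $g_1,\dots,g_4,21,31$ are related to the $T_{ij}$ by an
invertible integer matrix. They are thus rationally independent
whenever the $T_{ij}$ are.

Choose $p_2=D_{21}p_1$ and $p_3=D_{31}p_1$. The laser noise in $C$ is
then $\sum_{a\le4}Q_a(D_{g_a}-1)p_1$, and (\ref{lemma}) applies. Expand
the $\bar Q_a$ in powers of $\xi_1,\dots,\xi_4$. Let $s$ be the lowest
degree occurring in any of them, and $\bar Q_a^{(s)}$ the parts of that
degree. Since $1/\mu_a-1=\epsilon V_a+O(\epsilon^2)$, if $s<n$ the
coefficient of $\epsilon^s$ in (\ref{lemma}) gives
\begin{equation}
\sum_{a=1}^4\sigma_a^0\,
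\bar Q_a^{(s)}(V_1,\dots,V_4;\chi_5,\chi_6)=0\ .
\end{equation}
This holds for all $V$ and $\chi$, and for $\sigma^0$ in a dense subset
of an open set. All the $\bar Q_a^{(s)}$ must therefore vanish,
contrary to the choice of $s$. Hence $s\ge n$, that is,
$\bar Q_a\in I^n$.

\subsection{The conditions are sufficient}

We first show that a solution of (\ref{class}) is a combination of the
elements (\ref{gens}). This is the standard exactness of the Koszul
complex. After multiplication by a monomial, the $\bar Q_a$ are
polynomials in the $\xi$'s, with coefficients depending on $D_{21}$ and
$D_{31}$. Each homogeneous part, of degree $s\ge n$, satisfies
$\sum_b\xi_b\bar Q_b=0$ separately. Differentiating this relation and
using Euler's identity, we get
$(s+1)\bar Q_a=\sum_b\xi_b(\partial_b\bar Q_a-\partial_a\bar Q_b)$, or
\begin{equation}
\sum_a\bar Q_a\,\eta_{g_a}=\frac1{s+1}\sum_{b<a}
(\partial_b\bar Q_a-\partial_a\bar Q_b)
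(\xi_b\,\eta_{g_a}-\xi_a\,\eta_{g_b})\ .
\end{equation}
The coefficients have degree $s-1\ge n-1$, as required.

It remains to realize each element (\ref{gens}) at order $n$. In the
slow time $\theta=\epsilon t$, any route $g$ acts as
$\theta\mapsto\theta-\epsilon\psi(\theta,\epsilon)$, with $\psi$
smooth. Suppose that a closed route $w$ acts as
$\theta\mapsto\theta-\epsilon^{k+1}\phi(\theta,\epsilon)$, so that its
mismatch in $t$ is $O(\epsilon^k)$. The two compositions of these maps
differ by
\begin{equation}
\epsilon\,[\psi(\theta-\epsilon^{k+1}\phi)-\psi(\theta)]
-\epsilon^{k+1}[\phi(\theta-\epsilon\psi)-\phi(\theta)]
=O(\epsilon^{k+2})\ .
\end{equation}
The commutator $gwg^{-1}w^{-1}$ therefore has mismatch
$O(\epsilon^{k+1})$. By induction, a nested commutator of $n+1$ of the
routes $g_a$ has mismatch $O(\epsilon^n)$, and its measurement has
order $n$.

By (\ref{comp}), the stationary limit of $\eta_{gwg^{-1}w^{-1}}$ is
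$(D_g-1)\eta_w-(D_w-1)\eta_g$. For $g=g_a$ and $w=g_b$ this is the
bracket in (\ref{gens}). A commutator has $D_w=1$ in the stationary
limit, so each further commutation with $g_c$ multiplies the limit by
$\xi_c$. All the elements (\ref{gens}) are thus realized. Sums and time
shifts preserve the order, which completes the proof of (\ref{class}).

Finally, the real span of the elements (\ref{gens}) is the space of
solutions of $\sum_a\xi_a\bar Q_a=0$ that are homogeneous of degree $n$
with real coefficients. Its dimension is
\begin{equation}
4\binom{n+3}{3}-\binom{n+4}{3}=\frac{n(n+2)(n+3)}2\ ,
\end{equation}
and any basis of it generates the module. Fewer elements cannot do so.
Indeed, taking the part of degree $n$ at $D_{21}=D_{31}=1$ maps the
module onto this space, and under this map multiplication by a Laurent
polynomial becomes multiplication by a number.

\section{Lower bound on the span}

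Take $L_{ij}=L_{ji}=T_k+\epsilon Vt$, with rationally independent
$T_k$, and $p_1=p_2=p_3=p$. There are now three letters, and the laser
noise is $\sum_kS_k(D_k-1)p$, where $S_k=q_{ij}+q_{ji}$ belongs to the
arm opposite spacecraft $k$. With $\mu=1-\epsilon V$, equation
(\ref{lemma}) gives
\begin{equation}
\sum_kT_k\,\bar S_k(1/\mu,1/\mu,1/\mu)=O(\epsilon^n)\ .
\end{equation}
The $T_k$ range over a dense set, so each equal-arm limit $S_k(D)$ is
divisible by $(1-D)^n$.

For equal constant arms and independent lasers, cancellation of $p_i$
requires
\begin{equation}
D\,[q_{ji}(D)+q_{ki}(D)]=q_{ij}(D)+q_{ik}(D)\ ,
\label{eqarm}
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. At $D=-1$ these three equations say that
the sum of any two of the $S_k$ vanishes. Hence all three vanish there,
and each $S_k(D)$ is divisible by $(1+D)(1-D)^n$.

If all the $S_k(D)$ are identically zero, then $q_{ji}=-q_{ij}$, and
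(\ref{eqarm}) becomes $(1+D)(q_{ij}+q_{ik})=0$. The equal-arm limit is
then a multiple of $\zeta_0$. Otherwise some $S_k(D)$ contains two
powers of $D$ that differ by at least $n+1$. The combination then uses
measurements taken at least $(n+1)L$ apart. The light in the earlier
one was emitted a time $L$ before it was received, which gives
(\ref{low}).

\end{document}
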